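# Sharp ergodicity criteria for the multidimensional telomere branching process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olayé and Tomašević proved exponential convergence of the mean semigroup of an age-dependent telomere branching process, under sufficient conditions that force the population to grow. We give a necessary and sufficient condition, valid for growing and declining populations, with an error bound uniform in the initial age. When telomerase fades on long telomeres, their conclusion holds if and only if the population can survive. When telomeres are also lengthened independently and the division rate is a nondecreasing function of age alone, as in both of their examples, convergence holds for all parameter values. We also prove a strong law of large numbers and find the optimal order of the lengthening that guarantees survival.

## 1. The model and previous results

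### 1.1 The model

Fix $k\ge1$ and put $d=2k$, $E=[0,\infty)^d$, $E_R=[0,R]^d$. A cell has telomere lengths $x\in E$ and an age $a\ge0$. The coordinates $j$ and $j'=j\pm k$ are the two ends of one chromosome. As in [OT], a cell divides at rate $b(x,a)$, in three steps.

1. For each chromosome, a fair coin chooses the end shortened in the first daughter. The other end is shortened in the second daughter. The amounts are independent with density $g$. Let $I$ be the set of coordinates shortened in the first daughter, and $s,s'$ the resulting vectors.
2. Sets of coordinates $(J,J')$ are drawn with probability $p_{J,J'}(s,s')=p_{J',J}(s',s)$. These coordinates of $s$ and $s'$ are lengthened independently. A telomere of length $y$ gains an amount with density $h(y,\cdot)$.
3. A daughter with a negative coordinate is removed. The others start at age $0$.

We make two standing assumptions. The first is (S1) of [OT]. The second weakens their polynomial bound on $b$.

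**(S1)** The density $g$ is carried by $[0,\delta]$, where it is bounded and at least $g_{\min}>0$. The function $h$ is locally bounded, and $h(y,\cdot)$ is carried by $[0,\Delta_y]\subset[0,\Delta]$, where it is at least $h_{\min}>0$. There are possible outcomes $(I_n,J_n,J'_n)_{n\le n_0}$ with $I_n\subset J_n$ and $\bigcup I_n=\{1,\dots,d\}$, such that each $p_{J_n,J'_n}$ has a positive lower bound on bounded subsets of $[-\delta,\infty)^{2d}$.

**(B)** $b^+(t):=\sup_{x,\,a\le t}b(x,a)<\infty$ for all $t$, and $b(x,a)\ge b_0>0$ for $a\ge a_0$.

Let $Z_t$ be the point measure of living cells and $M_tf(x,a)=\mathbb E_{x,a}Z_t(f)$. Let $K(x,dy)$ be the mean number of living daughters in $dy$. The growth factor per generation is
$$m=\sup_x\limsup_n\,(K^n1(x))^{1/n}.$$
The *outside part* and the *frozen parts* of $K$ are
$$O_R(x,dy)=1_{\{y\notin E_R\}}K(x,dy),\qquad F_j(x,dy)=1_{\{y_j=x_j\}}K(x,dy).$$
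We use the same terms for other kernels.

A *weight* is a Borel function $V\ge1$ with $V(y)\le C_VV(x)$ whenever $|y-x|_\infty\le\max(\delta,\Delta)$. An example is $V_\theta(x)=e^{\theta\sum_jx_j}$. We write $\mathcal B(w)$ for the space of Borel functions with $\sup|f|/w<\infty$, and $r_w$ for the spectral radius on it. This radius is unchanged if $w$ is replaced by $w'\asymp w$. Finally, $\hat g(\theta)=\int e^{-\theta u}g(u)\,du$.

### 1.2 The best previous result

The main theorem of [OT] assumes, among other conditions, the following.

* **(S2.1)** For some $G\ge1$, $\varepsilon_0>0$ and some bounded non-null set $D$, one has $K^G1_D\ge1+\varepsilon_0$ on $D$.
* **(S2.2)** For some weight $V$, some $R$ and some $\varepsilon_1>0$, one has $O_RV\le(1+\varepsilon_1)V$. A second Lyapunov inequality is required conditionally on each value of $I$.
* **(S3)** One has $\underline b(a)\le b(x,a)\le\overline b(a)$. The Laplace transforms of the corresponding lifetimes satisfy $\underline{\mathcal L}(\alpha)=(1+\varepsilon_0)^{-1/G}$ and $\overline{\mathcal L}(\beta)=(1+\varepsilon_1)^{-1}$ with $0<\beta<\alpha$.

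It gives $\lambda\ge\alpha$, a function $\phi>0$ and an absolutely continuous probability $N$ such that, for $\psi=(1+a^n)V(x)$ with $n$ large and $|f|\le\psi$,
$$|e^{-\lambda t}M_tf(x,a)-\phi(x,a)N(f)|\le C\psi(x,a)e^{-\omega t}.\tag{1}$$

The authors leave four matters open: the subcritical regime, the factor $1+a^n$, a law of large numbers, and the independence of telomeres under $N$. For the subcritical regime they would need $O_RV\le\gamma V$ with $\gamma<1$, which they believe impossible to verify [OT, §2.3].

Benetos et al. [B+] treat discrete lengths without age, also assuming supercriticality. Abstract ergodicity criteria are in [BCGM, FGM, Ve, Vi], and the one in [BCGM] is necessary and sufficient. A general law of large numbers, conditional on convergence of the semigroup, is in [BBC]. These general results do not say for which telomere models their hypotheses hold.

## 2. New results

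Let $\tau$ be the time until division, with tail $H_{x,a}(t)=\exp(-\int_a^{a+t}b(x,s)\,ds)$. Put
$$b_*=\sup\Big\{c:\sup_{x,a,t}e^{ct}H_{x,a}(t)<\infty\Big\}\in[b_0,\infty].$$
For $z>-b_*$ put $\ell_z(x)=\mathbb E_{x,0}e^{-z\tau}$ and $K_z(x,dy)=\ell_z(x)K(x,dy)$.

We say that **EC$(\lambda,V)$** holds if there are $\phi>0$, an absolutely continuous probability $N$ with $N(V)<\infty$, and $C,\omega>0$ such that
$$|e^{-\lambda t}M_tf(x,a)-\phi(x,a)N(f)|\le CV(x)e^{-\omega t}$$
for all $t,x,a$ and all $f$ with $|f(y,s)|\le V(y)$. The bound does not depend on $a$.

**Theorem 1 (exact criterion).** *Let $V$ be a weight and $\lambda\in\mathbb R$.*

*(a) EC$(\lambda,V)$ holds if and only if the following three conditions hold:*

* *(C0) $\lambda>-b_*$ and $r_V(K_\lambda)=1$;*
* *(C1) $r_V(\ell_\lambda O_R)<1$ for some $R$;*
* *(C2) $r_V(\ell_\lambda F_j)<1$ for every $j$.*

*(b) If $\lambda>0$, then (C1) implies (C2). If $r_V(K_z)\ge1>r_V(\ell_zO_R)$ for some $z>0$ and some $R$, then EC$(\lambda,V)$ holds for some $\lambda\ge z$.*

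*(c) Suppose EC$(\lambda,V)$ holds and $0\le\kappa<\lambda+b_*$. There are $C,\omega>0$ such that, for $|f(y,s)|\le V(y)e^{\kappa s}$,*
$$\Big|e^{-\lambda t}\big[M_tf(x,a)-H_{x,a}(t)f(x,a+t)\big]-\phi(x,a)N(f)\Big|\le CV(x)e^{-\omega t}.\tag{2}$$
*Moreover $N(\phi)=1$ and $N(dx,da)=\nu(dx)\,e^{-\lambda a}H_{x,0}(a)\,da$, where $\nu K_\lambda=\nu$.*

**Theorem 1 contains the theorem of [OT].** Under their hypotheses, stochastic ordering gives $\underline{\mathcal L}(\alpha)\le\ell_\alpha\le\overline{\mathcal L}(\alpha)<(1+\varepsilon_1)^{-1}$. So (S2.1) gives $r_V(K_\alpha)\ge1$, and (S2.2) gives $r_V(\ell_\alpha O_R)<1$. Part (b) applies, without their second Lyapunov inequality. Then (2) implies (1), because $e^{-\lambda t}H_{x,a}(t)\psi(x,a+t)\le C\psi(x,a)e^{-\omega t}$.

Let $\xi_j$ be the total lengthening of telomere $j$ in the two daughters. We say that *telomerase fades* if

**(F)** $\sup_{x:\,x_j\ge R}\mathbb E_x\xi_j\to0$ as $R\to\infty$, for every $j$.

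Both practical criteria of [OT, §5.1.2] imply (F). There, (S2.1) must still be checked separately.

**Theorem 2 (survival is the only condition).** *Assume (F). For all large $\theta$:*

*(a) We have $r_{V_\theta}(F_j)<1$ for all $j$, and $r_{V_\theta}(O_R)<1$ for some $R$. In particular $O_RV\le\gamma V$ for some weight $V\asymp V_\theta$ and some $\gamma<1$.*

*(b) If $m\ge1$, then EC$(\lambda,V_\theta)$ holds, with $\lambda>0$ if $m>1$ and $\lambda=0$ if $m=1$.*

*(c) The following are equivalent: $m>1$; the population survives with positive probability from some (equivalently, every) initial cell; conclusion (1) holds with some $\lambda>0$ and some weight.*

Thus the inequality believed impossible in [OT] always holds under (F).

**Theorem 3 (law of large numbers).** *Assume EC$(\lambda,V)$ with $\lambda>0$, and let $w=V(x)e^{\kappa a}$ with $0\le\kappa<\lambda+b_*$. There are $p>1$, $C,\omega>0$ and a random variable $W\ge0$ with $\mathbb E_{x,a}W=\phi(x,a)$ such that, for $|f|\le w$,*
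$$\|e^{-\lambda t}Z_t(f)-WN(f)\|_{L^p(\mathbb P_{x,a})}\le Cw(x,a)e^{-\omega t}.$$
*The convergence is almost sure if $f$ is right-continuous in age. Under (F), $W>0$ almost surely on survival, so $Z_t(f)/Z_t(1)\to N(f)$ on that event.*

We speak of *independent lengthening* if each telomere, of length $y$ after shortening, is lengthened independently with probability $q(y)$. We require that $q$ has a positive lower bound on bounded sets, and that $q(y)\int uh(y,u)\,du\to0$ as $y\to\infty$. Then (F) and the last part of (S1) hold.

**Theorem 4 (all parameter values).** *Assume independent lengthening. There are $\rho\in(0,1)$ and a probability $\pi$ on $\mathbb R_+^2$, neither depending on $k$ or $b$, such that $m=2\rho^k$ and the following hold.*

*(a) Let $b=b(a)$ be nondecreasing. Then EC$(\lambda,V_\theta)$ holds for every $k$ and all large $\theta$, where $\lambda$ solves $2\rho^k\ell_\lambda=1$. Under $N$, the age and the $k$ chromosomes are independent, and each chromosome has law $\pi$. The two ends of a chromosome are never independent.*

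*(b) Let $g$ be uniform on $[0,\delta]$ and $\Delta>\delta$. For $y<0$, let $h(y,\cdot)$ be uniform on $[0,\Delta]$ and $q(y)\ge q_0$. Then $m>1$ whenever*
$$q_0\big(4^{\Delta/(k\delta)}-4^{1/k}\big)\ge\frac{\Delta\ln4}{k\delta}.\tag{3}$$
*For $q_0=1$ it suffices that $\Delta\ge\delta\sqrt{1+k/\ln2}$. This order is optimal: if $\delta<\Delta\le\delta\sqrt{k/17}$, some such model with $q_0=1$ has $m<1$.*

Both examples of [OT, §§5.2–5.3] fall under Theorem 4. The table compares the requirements, with the yeast values $k=16$, $\delta=10$ in the last column.

| Result | Requirement on $\Delta/\delta$ | Yeast |
|---|---|---|
| [OT], first example ($q_0=1$) | order $k^2$ | $\Delta>4159$ |
| [OT], second example | order $k$ | $\Delta>466$ and $q_0>0.997$ |
| Here, convergence | none | none |
| Here, $\lambda>0$ | order $\sqrt k$ if $q_0=1$ | $\Delta\ge50$ with $q_0=1$, or $\Delta=100$ with $q_0\ge0.68$ |

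**Scope.** For subcritical models outside Theorem 4 we give only the criterion of Theorem 1, and it can fail. For example, suppose $r_V(K)<1$, and let $b=1$ except that $b(x^*,\cdot)=\varepsilon<1-r_V(K)$ at one point $x^*$. Then $r_V(K_z)=r_V(K)/(1+z)<1$ for all $z>-b_*=-\varepsilon$. We do not study approximate independence of the two ends.

## 3. Three lemmas on kernels

"Null" refers to Lebesgue measure. Call a nonnegative kernel $T$ on an orthant

* *regular* if $T(x,dy)\le C1_D(y)\,dy$ for all $x$, with $D$ bounded;
* *primitive* if, for each $x$ and each non-null $D$, $T^n(x,D)>0$ for all large $n$;
* *tame* if $T1$ is bounded and, with $C$ locally bounded in $x$,
$$T(x,dy)\le C\prod_j\big(\delta_{x_j}(dy_j)+1_{\{|y_j-x_j|\le\delta+\Delta\}}\,dy_j\big).$$

We use two elementary facts about a kernel $T$ bounded on $\mathcal B(w)$.

**(K1)** If $U=\sum_{n\ge0}T^nw\le Cw$, then $TU=U-w\le(1-1/C)U$. Hence $r_w(T)\le1-1/C$.

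**(K2)** If $T^nw\le\gamma^nw$ off $E_R$, then the outside part $O$ satisfies $O^{ln+1}w\le\gamma^{ln}Tw$ for all $l$. Hence $r_w(O)\le\gamma$.

**Lemma 1.** *The kernel $K$ is tame and primitive. If $f>0$ everywhere, then $\inf_{E_R}K^{n_0}f>0$ for every $R$.*

*Proof.* Tameness follows from the upper bounds on $g$ and $h$.

Fix $R$. Local boundedness of $h$ bounds $\Delta_y$ from below on bounded sets. So (S1) gives $c>0$ and $\eta\in(0,\Delta/2)$ such that
$$K(x,\cdot)\ge c\,\mathbb P(x+\zeta_n\in\cdot\cap E)\qquad(n\le n_0,\ x\in E_{R+1+n_0\Delta}).$$
Here $\zeta_n$ has independent coordinates. They are uniform on $(-2\eta,2\eta)$ for $j\in I_n$, uniform on $(0,2\eta)$ for $j\in J_n\setminus I_n$, and zero otherwise.

Let $x^0\in E_R$ and $y^0\in(0,\infty)^d$ with $|x^0-y^0|_\infty<\eta$. For each $j$, designate one step $n$ with $j\in I_n$. Restrict all other nonzero increments to $(0,\varepsilon)$, with $\varepsilon$ small. The designated increments can then join any $x$ near $x^0$ to any $y$ near $y^0$. The path stays in $E$: coordinate $j$ is at least $x_j$ before its designated step, and at least $y_j-n_0\varepsilon$ after it. Hence $K^{n_0}(x,dy)\ge c'dy$ for $(x,y)$ near $(x^0,y^0)$. Compactness gives the last assertion.

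Subdividing a segment gives the same local bound for $K^{ln_0}$, for all $l>R/\eta$, $x^0\in E_R$ and $y^0\in E_R\cap(0,\infty)^d$. For $i<n_0$, the measure $K^i(x,\cdot)$ is nonzero with bounded support. Writing $n=i+ln_0$ and taking $R$ large proves primitivity. ∎

The next lemma is a Perron–Frobenius statement of classical type; compare [He, Vi].

**Lemma 2.** *Let $w\ge1$ be locally bounded. Let $T$ be primitive and bounded on $\mathcal B(w)$, with $r=r_w(T)>0$. Suppose $T^n=D_n+D_n'$, with $D_n$ regular, $D'_n\ge0$ and $r^{-n}\|D'_n\|\to0$. Then $r^{-n}T^n\to\varphi\otimes\mu$ exponentially fast in norm. Here $0<\varphi\in\mathcal B(w)$, and $\mu$ is a probability equivalent to Lebesgue measure, with $\mu(w)<\infty$ and $\mu(\varphi)=1$.*

*Proof.* Assume $r=1$. A regular kernel factors through $L^2(D)$, so it is weakly compact. The space $\mathcal B(w)$ is isometric to a space $C(\Omega)$, on which a product of two weakly compact operators is compact [DS, §VI.7]. Fix $n$ with $\|D'_n\|<1$. In the expansion of $(D_n+D_n')^l$, the terms with at most one factor $D_n$ have total norm tending to $0$, and the other terms are compact. So $T$ is quasi-compact: outside a disc of radius less than $1$, its spectrum consists of finitely many eigenvalues, all poles of the resolvent.

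If $f\in\mathcal B(w)$ vanishes a.e. and $|f|\le T|f|$, then $|f|\le D'_n|f|\to0$. So an eigenfunction with eigenvalue of modulus $1$ cannot vanish a.e.

By positivity, $1$ is a pole, say of order $p$. The norm limit $\Pi=\lim_{z\downarrow1}(z-1)^p(z-T)^{-1}$ is a nonzero nonnegative kernel with $T\Pi=\Pi T=\Pi$. The invariant function $\varphi=\Pi w$ does not vanish a.e., so it is everywhere positive by primitivity. Let $\mu$ be $\Pi(x_0,\cdot)$, normalised, for any $x_0$. For null $D$ we have $\mu(D)=\mu D'_n(D)\to0$. For non-null $D$, primitivity gives $\mu(D)>0$. Also $0<\mu(\varphi)=\lim(z-1)^{p-1}\mu(w)$, so $p=1$.

Now let $Tf=\zeta f$ with $|\zeta|=1$ and $f\not\equiv0$. The inequality $|f|\le T^n|f|$ is an equality a.e., since $\mu$ is invariant. Choose $x$ with $f(x)\neq0$ at which equality holds for all $n$, and normalise $f(x)=1$. Then $\zeta^{-n}f\ge0$ holds $T^n(x,\cdot)$-a.e. For large $l$ the set $\{\zeta^{-l}f>0\}$ is non-null, since otherwise $1\le D'_l|f|(x)$. Fix such an $l$. By primitivity $\zeta^n=\zeta^l$ for all large $n$, so $\zeta=1$.

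Primitivity also gives $f\ge0$ a.e., so $\mu(f)\ne0$. Thus $\mu$ is injective on the eigenspace, which is therefore one-dimensional. Normalising $\varphi$ finishes the proof. ∎

Call a path $(x_0,\dots,x_n)$ *good* if it visits $E_R$ at some time $i\ge1$, and every coordinate changes at least once after the first such visit. The other paths are *bad*. They play the role of the rare events in [Ve, OT].

**Lemma 3.** *Let $T$ be tame, with outside part $O$ and frozen parts $T_j$. The contribution of good paths to $T^n$ is regular. That of bad paths is at most*
$$O^n+\sum_j\sum_{i=1}^nO^{i-1}\,T\,T_j^{\,n-i}.$$
*In particular, Lemma 2 applies if $T$ is primitive and bounded on $\mathcal B(w)$, and $r_w(O)$ and all $r_w(T_j)$ are less than $r_w(T)$.*

*Proof.* Decompose at the first visit to $E_R$. A bad path either has no such visit or keeps some coordinate constant afterwards, which gives the bound.

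For a good path, the mass before the visit is bounded uniformly in $x_0$. After the visit, apply the tameness bound at each step. In each coordinate we obtain convolutions with at least one factor $1_{\{|u|\le\delta+\Delta\}}du$. These have bounded density and bounded support. ∎

## 4. Proof of Theorem 1

### 4.1 Lifetimes and two formulas

By (B), there are $0<s_1<s_2$ with $\mathbb P_{x,0}(s_1\le\tau\le s_2)\ge1/2$ for all $x$. Define
$$G_zf(x)=\int_0^\infty e^{-zs}H_{x,0}(s)f(x,s)\,ds.$$
The functions $\ell_z$, $-\partial_z\ell_z$ and $G_z1$ are then bounded above and below by positive constants, and $\mathbb E_{x,a}e^{-z\tau}$ is bounded above. These bounds are uniform in $x,a$ and locally uniform in $z>-b_*$.

Hence $e^{-C(z'-z)}\le\ell_{z'}/\ell_z\le e^{-c(z'-z)}$ for $z<z'$ in a compact interval. So for any kernel $0\le T\le K$, the map $z\mapsto r_V(\ell_zT)$ is continuous and nonincreasing, and it is strictly decreasing where positive. It tends to $0$ at infinity, because $\ell_z\le b^+(1)/z+e^{-z}$ for $z>0$.

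Summing over lineages gives $M_t=\sum_{n\ge0}M_{t,n}$, where $M_{t,0}f(x,a)=H_{x,a}(t)f(x,a+t)$ and, for $n\ge1$,
$$M_{t,n}f(x,a)=\int K(x,dx_1)\cdots K(x_{n-1},dx_n)\,\mathbb E\big[1_{\{\Theta_n\le t\}}H_{x_n,0}(t-\Theta_n)f(x_n,t-\Theta_n)\big].$$
Here $\Theta_n$ is a sum of independent lifetimes with tails $H_{x,a},H_{x_1,0},\dots,H_{x_{n-1},0}$. Taking Laplace transforms gives, for $f\ge0$,
$$\int_0^\infty e^{-zt}M_tf(x,0)\,dt=U_zG_zf(x),\qquad U_z:=\sum_{n\ge0}K_z^n.\tag{4}$$

Let $w=V(x)e^{\kappa a}$ with $\kappa\ge0$, and let $z>\kappa-b_*$. Then $H_{y,a}(s)e^{\kappa s}\le Ce^{zs}$. So $\|M_{t,0}\|_w\le Ce^{zt}$. For $f=w$, the expectation in $M_{t,n}$ is at most
$$CV(x_n)e^{zt}\,\mathbb Ee^{-z\Theta_n}\le C'e^{zt}\,\ell_z(x)\ell_z(x_1)\cdots\ell_z(x_{n-1})V(x_n),\tag{5}$$
with $C'$ independent of $n$.

### 4.2 Sufficiency and part (c)

Assume (C0)–(C2) and $0\le\kappa<\lambda+b_*$. We apply Lemma 2 to $M_1$ on $\mathcal B(w)$.

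*Spectral radius.* For $z>\lambda$ we have $r_V(K_z)<1$, so (5) gives $\|M_t\|_w\le Ce^{zt}$. Thus $r_w(M_1)\le e^\lambda$. If this were strict, (4) would give $U_\lambda V\le CV$, contradicting (C0) by (K1). So $r_w(M_1)=e^\lambda$.

*Primitivity.* Let $D\subset E\times\mathbb R_+$ be non-null. For some $s_0$, the set $D^*$ of those $y$ whose section of $D$ meets $[0,s_0]$ in positive measure is non-null. Choose $n\ge1$ with $K^n(x,D^*)>0$. By (B), $\Theta_n$ has a positive density on $(na_0,\infty)$. Hence $M_t1_D(x,a)>0$ for $t>na_0+s_0$.

*Decomposition.* By continuity, choose $z\in(\kappa-b_*,\lambda)$ at which (C1) and (C2) still hold. By (5) and Lemma 3 applied to $K_z$, the term $M_{t,0}$ and all bad paths together contribute at most $Ce^{zt}$ in norm.

Fix $t$. Using (5) with an exponent larger than $\lambda$, we find $n(t)$ such that the generations beyond $n(t)$ contribute at most $e^{zt}$.

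What remains are the good paths of length $n\le n(t)$. These have $n\ge2$, so $\Theta_n$ includes a lifetime started at age $0$. Its density on $[0,t]$ is therefore at most $b^+(t)$. By Lemma 3 the remaining part is regular.

Lemma 2 now gives $e^{-\lambda n}M_n\to\phi\otimes N$ exponentially fast. Since $M_s$ commutes with $M_1$, we have $M_s\phi=c(s)\phi$. The function $c$ is multiplicative and locally bounded, so $c(s)=e^{\lambda s}$. Hence
$$\|e^{-\lambda t}M_t-\phi\otimes N\|_w\le Ce^{-\omega t}.\tag{6}$$
Testing on bounded functions shows that $\phi$ and $N$ do not depend on $\kappa$.

*Uniformity in age.* Take $\omega<\lambda+b_*-\kappa$ and put $\phi_0=\phi(\cdot,0)$. Conditioning on the first division,
$$M_tf(x,a)-M_{t,0}f(x,a)=\mathbb E_{x,a}\Big[1_{\{\tau\le t\}}K\big(M_{t-\tau}f(\cdot,0)\big)(x)\Big].$$
Multiply by $e^{-\lambda t}$ and use (6) at age $0$. The result differs from $\mathbb E_{x,a}[e^{-\lambda\tau}]\,K\phi_0(x)\,N(f)$ by at most
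$$CV(x)e^{-\omega t}\,\mathbb E_{x,a}e^{-(\lambda-\omega)\tau}\le C'V(x)e^{-\omega t}.$$
Comparison with (6) identifies $\phi(x,a)=\mathbb E_{x,a}[e^{-\lambda\tau}]K\phi_0(x)$, and in particular $\phi_0=K_\lambda\phi_0$. This proves (2). The case $\kappa=0$ gives EC$(\lambda,V)$.

*Form of $N$.* By (4) and (6), $(z-\lambda)U_z$ stays bounded on $\mathcal B(V)$ as $z\downarrow\lambda$. For $|f|\le CV$ we have $G_zf\to G_\lambda f$ in $\mathcal B(V)$, so
$$\phi_0N(f)=\lim_{z\downarrow\lambda}(z-\lambda)U_zG_\lambda f.$$
Put $\nu(u)=N(u/G_\lambda1)$ for functions $u$ on $E$. Then $\phi_0\nu(u)=\lim(z-\lambda)U_zu$, and so $N(f)=\nu(G_\lambda f)$. This is the stated form. The identity $U_zK_z=U_z-\mathrm{Id}$ gives $\nu K_\lambda=\nu$.

### 4.3 Necessity

Assume EC$(\lambda,V)$. Taking $t=0$ and $f=1$ shows $\phi\le CV$. Testing on $V1_{\{y=x\}}$ gives $H_{x,a}(t)\le Ce^{(\lambda-\omega)t}$, so $\lambda>-b_*$. By (4), $U_zV\le C_zV$ for $z>\lambda$, while $U_\lambda V=\infty$. Then (K1) and continuity give (C0).

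For fixed $x$, the function $f=V1_{\{y_j=x_j\}}$ has $N(f)=0$. By (4),
$$\sum_n(\ell_\lambda F_j)^nV(x)\le U_\lambda f(x)\le CV(x),$$
with $C$ independent of $x$. This gives (C2).

For $z\in(\lambda,\lambda+1]$, choose $R=R(z)$ so that $f=V1_{E\setminus E_R}$ has $N(f)\le z-\lambda$. Then (4) gives
$$\sum_n(\ell_zO_R)^nV\le V+U_zf\le C_1V,$$
with $C_1$ independent of $z$. So $r_V(\ell_zO_R)\le1-1/C_1$. Since $\ell_\lambda/\ell_z\to1$ uniformly, taking $z$ close to $\lambda$ gives (C1).

### 4.4 Part (b)

As observed in [OT], telomere $j$ is left unshortened in exactly one daughter. Let $S_j$ be the sub-Markov kernel that follows this daughter. A shortened coordinate changes almost surely, so $F_j\le S_j$ and $F_j1\le1$.

Let $z>0$, so that $\bar\ell=\sup\ell_z<1$. Suppose $r_V(\ell_zO_R)<1$, so that $\sum_n(\ell_zO_R)^nV\le CV$. Decomposing at the last visit to $E_R$ gives
$$\sum_n(\ell_zF_j)^nV\le CV+C\sum_{i\ge1}(\ell_zF_j)^i(V1_{E_R})\le CV+\frac{C\sup_{E_R}V}{1-\bar\ell}.$$
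So $r_V(\ell_zF_j)<1$ by (K1). If also $r_V(K_z)\ge1$, then §4.1 gives $\lambda\ge z$ satisfying (C0). Conditions (C1) and (C2) persist at $\lambda$ by monotonicity. ∎

## 5. Proof of Theorem 2

A lineage that never shortens telomere $j$ must shorten the opposite end $j'$ at every division. We show that this costs a fixed exponential rate, whatever the interaction between telomeres.

Call a division *erosive* if all shortenings are at least $\delta/2$ and all lengthenings are at most $\delta/8$. From any state, this has probability at least
$$p_0=(g_{\min}\delta/2)^d\min(1,h_{\min}\delta/8)^{2d}>0.$$

**Step 1: $r_{V_\theta}(S_j)<1$ for every $\theta>0$.** Put $u(x)=e^{2\theta x_{j'}}$. Then
$$S_ju/u\le\hat g(2\theta)+\mathbb E_x\big[e^{2\theta\xi_{j'}}-1\big].$$
By (F), $S_ju\le\gamma u+C_0$ for some $\gamma<1$. Hence $S_j^nu\le\gamma u+C_1$ for all $n\ge1$, where $C_1=C_0/(1-\gamma)$.

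Let $L=2C_1/(1-\gamma)$. From $\{u\le L\}$, a fixed number $n_1$ of erosive divisions kills the lineage. So $S_j^{n_1}1\le1-p_1$ there, with $p_1=p_0^{n_1}$. Following the device of [HM], take $\varepsilon=p_1/(2C_1)$. Then
$$S_j^{n_1}(1+\varepsilon u)\le\begin{cases}1-p_1/2+\gamma\varepsilon u&\text{if }u\le L,\\[2pt] 1+\frac{1+\gamma}2\,\varepsilon u&\text{if }u>L.\end{cases}$$
Both bounds are at most $\gamma'(1+\varepsilon u)$ for some $\gamma'<1$. Hence $S_j^nu\le C\gamma_1^nu$ for some $\gamma_1<1$.

Next put $\Psi=\exp\big(2\theta\sum_{i\ne j'}(x_i-R)_+\big)$, so that $\Psi\asymp V_{2\theta}/u$. In one division, $(x_i-R)_+$ increases by at most $\xi_i1_{\{x_i\ge R-\Delta\}}$. By (F), for large $R$ we have $S_j\Psi\le\gamma_1^{-1/2}\Psi$. Since $V_\theta\asymp(u\Psi)^{1/2}$, the Cauchy–Schwarz inequality gives $S_j^nV_\theta\le C\gamma_1^{n/4}V_\theta$. In particular $r_{V_\theta}(F_j)<1$.

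**Step 2: the outside part.** Fix $n$ with $S_j^nV_1\le V_1/8$ for all $j$. For $\theta>1$ put
$$\tilde V(x)=V_1(x)\exp\Big((\theta-1)\sum_i(x_i-R)_+\Big)\asymp V_\theta(x).$$
Suppose $x_j>R+n\delta$. For a cell $v$ of generation $n$, with lengths $x^v$, let $\sigma_v$ be the total shortening of telomere $j$ along its lineage. Let $\Xi$ be the sum, over the first $n$ generations, of all lengthenings of telomeres whose length in the mother is at least $R-\Delta$. Then
$$\frac{\tilde V(x^v)}{\tilde V(x)}\le\frac{V_1(x^v)}{V_1(x)}\,e^{(\theta-1)(\Xi-\sigma_v)}.$$
The variable $\Xi$ is bounded independently of $R$, and (F) gives $\sup_x\mathbb E_x\Xi\to0$ as $R\to\infty$. Separating the lineages that never shorten $j$ from the others,
$$\frac{K^n\tilde V(x)}{\tilde V(x)}\le\frac18+2^ne^{nd\Delta}\Big(\hat g(\theta-1)+\mathbb E_x\big[e^{(\theta-1)\Xi}-1\big]\Big).$$
For every large $\theta$, we can choose $R$ so that this is at most $1/2$. By (K2), $r_{V_\theta}(O_{R+n\delta})<1$. By (K1), the weight $V=\sum_lO_{R+n\delta}^lV_\theta$ completes the proof of (a).

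**Step 3: part (b).** Write $r=r_{V_\theta}(K)$. Clearly $m\le r$. If $r\ge1$, then (a) and Lemmas 1–3 give $r^{-n}K^n\to\varphi\otimes\mu$, so $m=r$.

Thus for $m\ge1$, the root $\lambda$ of (C0) is nonnegative, and it is zero exactly when $m=1$. Conditions (C1) and (C2) follow from (a), since $\ell_\lambda\le1$.

**Step 4: part (c).** If $m>1$, then (2) gives (1). Theorem 3 gives $\mathbb E_{x,a}W>0$, and hence survival with positive probability. (The proof of Theorem 3 uses only part (a) of the present theorem.)

If (1) holds with $\lambda>0$, then (4) gives $\sum_nK_\lambda^n1=\infty$. So $m\ge1/\sup\ell_\lambda>1$.

Finally let $m\le1$. By Step 3, $\sup_nK^nV_\theta(x)<\infty$. By Fatou's lemma, the sum of $V_\theta$ over generation $n$ has a finite lower limit almost surely. An erosive division lowers $x_1+x_{1+k}$ by at least $\delta/4$ in both daughters. So from any generation where that sum is at most $L$, extinction has probability at least some $c(L)>0$. Lévy's zero–one law gives almost sure extinction. ∎

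## 6. Proof of Theorem 3

The scheme of proof follows [AH, BBC].

**Moments.** Choose $n$ with $(\ell_\lambda O_R)^nV\le V/2$. Then $(\ell_\lambda O_R)^nV^p\le\frac12C_V^{n(p-1)}V^p$. Fix $p\in(1,2]$ so close to $1$ that this factor is less than $1$ and $p\kappa<\lambda+b_*$. Since $K_\lambda\phi_0=\phi_0$, we have $r_{V^p}(K_\lambda)\ge1$. So Theorem 1(b) applies to $V^p$, and testing on $f=1$ shows that the exponent is again $\lambda$. By (6),
$$M_tw^p\le Ce^{\lambda t}w^p.$$

A given cell of generation $n\ge1$ is born by time $1$ with probability at most $b^+(1)^{n-1}/(n-1)!$. Up to time $1$, its value of $w$ is at most $e^\kappa C_V^nw(x,a)$. Minkowski's inequality gives
$$\Big\|\sup_{s\le1}Z_s(w)\Big\|_p\le Cw(x,a).\tag{7}$$

For independent centred variables, $\mathbb E|\sum Y_i|^p\le2\sum\mathbb E|Y_i|^p$ [vBE]. Apply this conditionally on the cells alive at time $t$. For $s\le1$ we get
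$$\|Z_{t+s}(f)-Z_t(M_sf)\|_p\le C\|f\|_w\,w(x,a)\,e^{\lambda t/p}.\tag{8}$$

**Convergence in $L^p$.** With $f=\phi$, (8) shows that the martingale $e^{-\lambda t}Z_t(\phi)$ converges exponentially fast in $L^p$. Call the limit $W$.

If $N(f)=0$, then $\|M_sf\|_w\le C\|f\|_we^{(\lambda-\omega)s}$ by (6). Telescope $s\mapsto Z_s(M_{t-s}f)$ over steps of length at most $1$. By (8),
$$\|e^{-\lambda t}Z_t(f)\|_p\le C\|f\|_w\,w(x,a)\sum_{0\le i\le t}e^{-\omega(t-i)}e^{-\lambda(1-1/p)i},$$
which decays exponentially. For general $f$, apply this to $f-N(f)\phi$.

**Almost sure convergence.** Fix $\varepsilon\le1$. For a cell $v$ alive at time $n\varepsilon$, let $Y_v$ be the supremum over $[n\varepsilon,(n+1)\varepsilon]$ of its subtree's contribution to $Z_t(f)$. Its conditional mean is $f_\varepsilon$ evaluated at $v$, where
$$f_\varepsilon(x,a)=\mathbb E_{x,a}\sup_{s\le\varepsilon}Z_s(f).$$
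By (7), $|f_\varepsilon|\le Cw$. By right-continuity and dominated convergence, $f_\varepsilon\to f$ pointwise as $\varepsilon\to0$.

As in (8), $\|\sum_vY_v-Z_{n\varepsilon}(f_\varepsilon)\|_p\le Cw(x,a)e^{\lambda n\varepsilon/p}$. The Borel–Cantelli lemma gives $e^{-\lambda n\varepsilon}\sum_vY_v\to WN(f_\varepsilon)$ almost surely. On the interval considered, $Z_t(f)\le\sum_vY_v$. Letting $\varepsilon\to0$ along a sequence gives $\limsup e^{-\lambda t}Z_t(f)\le WN(f)$. Apply the same argument to $-f$.

**Positivity of $W$.** Assume (F), and take $R$ from Theorem 2(a). Every cell then has finitely many descendants along lineages avoiding $E_R$. So on survival, infinitely many generations contain a cell in $E_R$.

By Lemma 1 and $\phi_0=K_\lambda^{n_0}\phi_0$, we have $\inf_{E_R}\phi_0>0$. Hölder's inequality gives
$$\mathbb P_{x,0}(W>0)\ge\big(\phi_0(x)/\|W\|_p\big)^{p/(p-1)}\ge c>0\qquad(x\in E_R).$$
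Also $W=\lim e^{-\lambda t}Z_t(1)$ is positive as soon as the corresponding limit of one subtree is positive. Lévy's zero–one law, applied along generations, gives $W>0$ on survival. ∎

## 7. Proof of Theorem 4

Extend functions on $\mathbb R_+$ by $0$ to negative arguments. Define
$$Bf(y)=(1-q(y))f(y)+q(y)\int f(y+u)h(y,u)\,du\qquad(y\ge-\delta),$$
$$Af(y)=\int g(u)\,Bf(y-u)\,du\qquad(y\ge0).$$
On $\mathbb R_+$, the Markov kernel $B$ moves an unshortened end and the sub-Markov kernel $A$ moves a shortened end. Grouping coordinates by chromosome,
$$K=2P^{\otimes k},\qquad 2P=A\otimes B+B\otimes A.$$
Lemma 1 with $k=1$ applies to $2P$. Its proof, with one coordinate and $n_0=1$, also applies to $A$. With $e_\theta(y)=e^{\theta y}$, the assumption on $q$ and $h$ gives
$$Ae_\theta/e_\theta\to\hat g(\theta),\qquad Be_\theta/e_\theta\to1\qquad(y\to\infty).\tag{9}$$

Lineages that always shorten the same end grow at the rate of $A$. We show that lineages switching between ends grow strictly faster, and that this yields a spectral gap for $P$.

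**Step 1: one end.** We have $A1=1$ on $[\delta,\infty)$, so $\inf A1>0$ by Lemma 1. Fix $\theta_1$ with $\hat g(\theta_1)<\inf A1$, and put $\sigma=r_{e_{\theta_1}}(A)\ge\inf A1$. The frozen part of $A$ is zero. By (9), (K2) and Lemma 3, $\sigma^{-n}A^n1$ converges locally uniformly to a positive eigenfunction. In particular $\sigma\le1$.

By Lemma 1, this eigenfunction has a positive lower bound on $[0,\delta]$. So for some $c\in(0,1]$,
$$A^n1\ge c\sigma^n\qquad(n\ge0)\tag{10}$$
on $[0,\delta]$. The $A$-chain cannot be killed before it visits $[0,\delta]$. The Markov property and $\sigma\le1$ therefore extend (10) to all of $\mathbb R_+$.

**Step 2: switching ends.** Expand $(2P)^n$ as a sum over words in $A$ and $B$. Each word acts on the first end, and the word with letters exchanged acts on the second. Each maximal block of equal letters, of length $l$, applies $A^l$ to one end and $B^l$ to the other. By (10) and $B1=1$, a word with $s$ blocks contributes at least $c^s\sigma^n$ to $(2P)^n1$. Hence
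$$(2P)^n1\ge\sum_{s=1}^n2\binom{n-1}{s-1}c^s\sigma^n=2c(1+c)^{n-1}\sigma^n.$$
So $2P$ has spectral radius at least $(1+c)\sigma$, for every weight.

**Step 3: the gap for $P$.** Let $\varepsilon=c\sigma/4$ and $v_0=\sum_n(\sigma+\varepsilon)^{-n}A^ne_{\theta_1}$. Then $1\le v_0\asymp e_{\theta_1}$ and $Av_0\le(\sigma+\varepsilon)v_0$. Also $Bv_0\le C_2v_0$ for some $C_2\ge2$.

For $\theta>\theta_1$, (9) gives $C_\theta>0$ with $Ae_\theta\le\sigma e_\theta+C_\theta$ and $Be_\theta\le2e_\theta+C_\theta$. Put $v=v_0+\varepsilon e_\theta/C_\theta\asymp e_\theta$. Then
$$Av\le(\sigma+2\varepsilon)v,\qquad Bv\le(C_2+\varepsilon)v,$$
where $C_2$ does not depend on $\theta$. Moreover (9) holds with $v$ in place of $e_\theta$. Therefore
$$\limsup_{|y|\to\infty}\frac{2P(v\otimes v)}{v\otimes v}(y)\le\hat g(\theta)(C_2+\varepsilon)+\sigma+2\varepsilon,$$
which is at most $\sigma+3\varepsilon$ for large $\theta$.

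The frozen parts of $2P$ are dominated by $\mathrm{Id}\otimes A$ and $A\otimes\mathrm{Id}$. They have norm at most $\sigma+2\varepsilon$ on $\mathcal B(v\otimes v)$. Since $\sigma+3\varepsilon<(1+c)\sigma$, (K2) and Lemma 3 give
$$\rho^{-n}P^n\to\varphi\otimes\pi\quad\text{in norm on }\mathcal B(e_\theta\otimes e_\theta)$$
for all large $\theta$. Testing on bounded functions shows that $\rho$ and $\pi$ do not depend on $\theta$. So $\pi$ has all exponential moments. Also $\rho=\pi(P1)<1$, because $P1<1$ near the origin.

**Step 4: part (a).** The weighted norm of signed kernels is multiplicative under tensor products. Hence $(2\rho^k)^{-n}K^n$ converges in norm on $\mathcal B(V_\theta)$ to $\Pi=\varphi^{\otimes k}\otimes\pi^{\otimes k}$. In particular $m=2\rho^k$.

If $b=b(a)$ is nondecreasing, then $b_*=\lim_{a\to\infty}b(a)$. Moreover $\ell_z\to\infty$ as $z\downarrow-b_*$. This is clear if $b_*=\infty$. Otherwise it holds because $\tau$ stochastically dominates an exponential variable of rate $b_*$. So $2\rho^k\ell_\lambda=1$ has a root $\lambda>-b_*$, and (C0) holds.

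Choose $n$ with $\|K_\lambda^n-\Pi\|\le1/4$. The measure $\pi^{\otimes k}$ does not charge $\{y_j=x_j\}$, so $(\ell_\lambda F_j)^nV_\theta\le V_\theta/4$. It integrates $V_\theta$, so $(\ell_\lambda O_R)^nV_\theta\le V_\theta/2$ for large $R$. Theorem 1 therefore applies. The relation $\nu K_\lambda=\nu$ forces $\nu$ to be proportional to $\pi^{\otimes k}$, which gives the product form of $N$.

Suppose $\pi$ were a product measure. By symmetry, $\pi=\mu\otimes\mu$. Testing $\pi P=\rho\pi$ on $f\otimes f$ gives
$$\mu(Af)\,\mu(Bf)=\rho\,\mu(f)^2$$
for bounded $f$. Replacing $f$ by $f-\mu(Bf)$ shows that $\mu(Bf)=\mu(f)$. But $Bf>f$ on $\mathbb R_+$ when $f$ is strictly increasing, a contradiction.

**Step 5: sufficiency in (b).** Put $t=\ln4/(k\delta)$. Then (3) reads $q_0(e^{t\Delta}-e^{t\delta})\ge t\Delta$. For $y\ge0$ we have $Be_t(y)\ge e^{ty}$. For $-\delta\le y<0$,
$$Be_t(y)\ge e^{ty}\,q_0\,\frac{e^{t\Delta}-e^{-ty}}{t\Delta}\ge e^{ty}.$$
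So $Ae_t\ge\hat g(t)e_t$, and $P(e_t\otimes e_t)\ge\hat g(t)\,e_t\otimes e_t$. Integrate against $\pi$ and use Jensen's inequality:
$$\rho\ge\hat g(t)>e^{-t\delta/2}=2^{-1/k}.$$
Thus $m>1$. For $q_0=1$, the bound $e^{t\Delta}-e^{t\delta}\ge t(\Delta-\delta)+t^2(\Delta^2-\delta^2)/2$ shows that (3) holds once $\Delta^2\ge\delta^2(1+k/\ln2)$.

**Step 6: optimality in (b).** Rescale so that $\delta=1$. Take $h(y,\cdot)$ uniform on $[0,\Delta]$ for all $y$. Take $q(y)=1$ for $y<0$ and $q(y)=\varepsilon e^{-y}$ for $y\ge0$.

Let $Y_n$ be the random walk with steps uniform on $[-1,0]$, and let $T$ be its first time below $0$. Put $t=1/(8\Delta^2)$ and
$$v(y)=\mathbb E_y\big[\hat g(t)^{-T}(1+Y_T/\Delta)\big]\qquad(y\ge0).$$
Exponential tilting gives $\mathbb E_y[\hat g(t)^{-T}e^{tY_T}]=e^{ty}$, so $v\asymp e_t$.

For $y\in[0,1]$ we have $\mathbb E_yT=\sum_n y^n/n!=e^y$. Wald's identity gives $\mathbb E_y|Y_T|=e^y/2-y\ge1-\ln2>0.3$. The Markov property extends this lower bound to all $y\ge0$. So for $0\le y\le\Delta$,
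$$v(y)\le e^{t(y+1)}-0.3/\Delta\le e^{1/(4\Delta)}-0.3/\Delta\le1.$$
It follows that $Bv(y)\le1+y/\Delta$ for $y<0$. For $y\ge0$ we have $Bv\le(1+C\varepsilon)v$, with $C$ independent of $\varepsilon$. Conditioning on the first step of $Y$ then gives $Av\le(1+C\varepsilon)\hat g(t)v$.

Integrating $P(v\otimes v)$ against $\pi$ yields $\rho\le(1+C\varepsilon)^2\hat g(t)$. Since $\hat g(t)\le1-t/2+t^2/6<e^{-t/3}$, for small $\varepsilon$ we get $\rho\le e^{-1/(24\Delta^2)}$. As $17>24\ln2$, this gives $2\rho^k<1$ whenever $k\ge17\Delta^2$. ∎

## References

* [AH] S. Asmussen, H. Hering, *Strong limit theorems for general supercritical branching processes with applications to branching diffusions*, Z. Wahrsch. Verw. Gebiete 36 (1976).
* [BBC] V. Bansaye, T. Berah, B. Cloez, *Strong law of large numbers and L log L condition for supercritical branching processes*, arXiv:2503.03324.
* [BCGM] V. Bansaye, B. Cloez, P. Gabriel, A. Marguet, *A non-conservative Harris ergodic theorem*, arXiv:1903.03946.
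* [B+] A. Benetos, C. Fritsch, E. Horton, L. Lenôtre, S. Toupance, D. Villemonais, *Stochastic branching models for the telomeres dynamics in a model including telomerase activity*, arXiv:2407.11453.
* [DS] N. Dunford, J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.
* [FGM] C. Fonte Sanchez, P. Gabriel, S. Mischler, *On the Krein–Rutman theorem and beyond*, arXiv:2305.06652.
* [He] H. Hennion, *Quasi-compactness and absolutely continuous kernels, applications to Markov chains*, arXiv:math/0606680.
* [HM] M. Hairer, J. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkhäuser, 2011.
* [OT] J. Olayé, M. Tomašević, *Long-time behaviour of a multidimensional age-dependent branching process with a singular jump kernel modelling telomere shortening*, Electron. J. Probab. 31 (2026), arXiv:2408.02476.
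* [vBE] B. von Bahr, C.-G. Esseen, *Inequalities for the rth absolute moment of a sum of random variables, 1 ≤ r ≤ 2*, Ann. Math. Statist. 36 (1965).
* [Ve] A. Velleret, *Exponential quasi-ergodicity for processes with discontinuous trajectories*, ESAIM Probab. Stat. 27 (2023).
* [Vi] D. Villemonais, *Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory*, arXiv:2510.19573.
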